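\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ox}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{Coherent systems and Brill-Noether loci without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D20, 14H51, 14H60}
\keywords{Coherent systems, Brill-Noether loci, Petri curves}
\maketitle

\hfill\begin{minipage}[t]{220pt}\scriptsize
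S\'e breve en tus razonamientos, que ninguno hay gustoso si es largo
(Don Quijote, Book 1, Chapter XXI)

Be brief in your arguments, for none is pleasing if it is long.
\end{minipage}

\section{Introduction}

A \emph{coherent system} of type $(n,d,k)$ on a curve $X$ of genus $g$ is a
pair $(E,V)$, where $E$ is a vector bundle of rank $n$ and degree $d$ and
$V\subseteq H^0(E)$ has dimension $k$. Such pairs are the linear series of
higher rank. Each real number $\alpha>0$ gives a stability condition, and
hence moduli spaces $G(\alpha)\subseteq\tilde G(\alpha)$ of stable and
semistable systems of a given type. For small $\alpha$ these spaces control
the Brill-Noether locus $B(n,d,k)$ of stable bundles with at least $k$
independent sections. The expected dimension of both $G(\alpha)$ and
$B(n,d,k)$ is
\[
\beta=\beta(n,d,k)=kd-k^2+1-n(k-n)(g-1).
\]

Bradlow, Garc\'{\i}a-Prada, Mu\~noz and Newstead \cite{BGMN} described the
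moduli spaces for large $\alpha$ when $k\le n+1$. For $k\le3$ they carried
this description down to small $\alpha$, by estimating the ``flips'' at the
critical values where the stability condition changes. In this paper we prove
their theorems without studying any flip. The first two concern the spaces
$G_L\subseteq\tilde G_L$ for large $\alpha$.

\begin{theorem}\label{main1}\textbf{\emph{[Theorem \ref{thm:n}]}}
Let $k=n\ge2$. Then $\tilde G_L$ is a point if $d=0$, irreducible of dimension
$n$ if $d=n$, irreducible if $d>n$, and empty otherwise. The space $G_L$ is
non-empty exactly when $d>n$, and is then smooth of dimension $dn-n^2+1$.
\end{theorem}

\begin{theorem}\label{main2}\textbf{\emph{[Theorem \ref{thm:n+1}]}}
Let $X$ be a Petri curve and $k=n+1$. Then $G_L$ is non-empty exactly when
$\beta\ge0$. It is smooth of dimension $\beta$, and irreducible if $\beta>0$.
\end{theorem}

The other two theorems carry most of the difficulty. For $n\ge2$ and
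$1\le k\le3$, call the type $(n,d,k)$ \emph{admissible} if
\[
\begin{cases}
d>0\ \text{ and }\ kg\le d+n(g-1)&\text{when }k<n,\\
d>n&\text{when }k=n,\\
3d\ge2g+6&\text{when }(n,k)=(2,3).
\end{cases}
\]
For $g\ge2$ an admissible type has $\beta>0$, except in the last case with
$3d=2g+6$, where $\beta=0$.

\begin{theorem}\label{main3}\textbf{\emph{[Theorem \ref{thm:3}]}}
Let $g\ge2$, $n\ge2$ and $1\le k\le3$, with $X$ a Petri curve if $k>1$. For
$\alpha>0$, the space $G(\alpha)$ is non-empty exactly when the type is
admissible and $(n-k)\alpha<d$. It then has dimension $\beta$, it is
irreducible if $\beta>0$, and its birational type is independent of $\alpha$.
\end{theorem}

\begin{theorem}\label{main4}\textbf{\emph{[Theorem \ref{thm:bn}]}}
Under the same hypotheses, let the type be admissible, with $d<n(g-1)+k$ and
$(g,n,d,k)\ne(2,2,4,3)$. Then $B(n,d,k)$ is non-empty of dimension $\beta$,
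and irreducible if $\beta>0$. For $k<n$ it is birational to a Grassmannian
fibration over the moduli space of stable bundles of rank $n-k$ and degree $d$.
\end{theorem}

The proofs rest on one observation, Lemma \ref{lem:key}. A subsystem of a very
general coherent system must deform with it in every direction, and when two
obstruction groups vanish this forces a Riemann-Roch number $C_{12}$ to be
non-positive. We apply this to three subsystems:
\begin{itemize}
\item the one defined by a point where $V$ fails to generate $E$, which gives
irreducibility in Theorem \ref{main2};
\item the one spanned by the relations among the sections, which gives
dimension and irreducibility in Theorem \ref{main3}, for each $\alpha$ directly;
\item one which contradicts the stability of $E$, which gives non-emptiness in
Theorems \ref{main3} and \ref{main4}.
\end{itemize}
For dimension and irreducibility, the single identity \eqref{eq:identity}
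takes the place of the flip estimates in \cite[sections 6--10]{BGMN}. We need
no induction on the rank, no stratification by $h^0$ and no Clifford theorem.
Nor do we use the existence theorems of higher rank Brill-Noether theory, such
as those of \cite{BGN,T,M}, which are invoked in \cite[section 11]{BGMN} and
in the later treatment of non-emptiness in \cite[Theorem 3.3]{BGMMN1}. The
original proofs of Theorems \ref{main1} and \ref{main2} are already short.
There we keep the constructions of \cite{BGMN} and dispense with the parameter
counts.

The closest earlier argument is that of \cite[Lemma 4.3]{BGMMN2}. It uses the
second of the subsystems above, and the same number $C_{12}$, in a parameter
count which proves irreducibility for $d\le2n$. What is added here is an
estimate valid in every degree when $k\le3$, and the use of one lemma for both
irreducibility and existence. The principle behind that lemma is familiar from
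work of Dr\'ezet and Le Potier on sheaves \cite{DL} and of Schofield on
quivers \cite{Sch}. Sharper forms of Theorem \ref{main2} are proved in
\cite{BP,BBN}, and the case $k=1$ of Theorem \ref{main4} goes back to Sundaram
\cite{Su}. Other borrowings are credited where they occur. The two provisos in
Theorem \ref{main4} cannot be dropped (Remark \ref{rem:exceptions}). We do not
revisit the Picard group computation of \cite{BGMN} or its partial results for
$n=2$, $k\ge4$.

Throughout, $X$ is a smooth connected complex projective curve with canonical
bundle $K$, and $\alpha>0$. A system $S_i=(E_i,V_i)$ has type $(n_i,d_i,k_i)$,
and $\mu_i=d_i/n_i$. \emph{Very general} means outside a countable union of
proper closed subsets.

\section{Definitions and standard facts}

\subsection{Coherent systems}
For a system $S=(E,V)$, let $N$ be the kernel of the evaluation map
$V\ox\cO\to E$. We call $S$ \emph{injective} if $N=0$, and \emph{generated} if
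the evaluation map is surjective. A subsheaf $E_1\subseteq E$ determines an
exact sequence
\begin{equation}\label{eq:seq}
0\to S_1\to S\to S_2\to0,
\end{equation}
where $V_1=V\cap H^0(E_1)$, $E_2=E/E_1$ and $V_2=V/V_1\subseteq H^0(E_2)$.

Put $\mu_\alpha(S)=(d+\alpha k)/n$. The system $S$ is \emph{$\alpha$-stable}
if $\mu_\alpha(S_1)<\mu_\alpha(S)$, or equivalently
$\mu_\alpha(S)<\mu_\alpha(S_2)$, for every subbundle $0\ne E_1\ne E$. Weak
inequalities define \emph{$\alpha$-semistability}. Both conditions are open in
families, and the only endomorphisms of a stable system are the scalars. The
moduli spaces are constructed in \cite{KN,LeP}. The points of
$\tilde G(\alpha)$ are S-equivalence classes, two systems being S-equivalent
when they have the same stable Jordan-H\"older factors. The open subset
$G(\alpha)$ carries a universal family locally in the \'etale topology.

\subsection{Extensions and deformations}
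We quote the following from \cite[Corollaire 1.6, Th\'eor\`eme 3.12,
Corollaire 3.14]{He}. For any two systems $S_1$, $S_2$, whose sheaves may have
torsion, there are groups $\Ext^q(S_1,S_2)$. They vanish for $q\ge3$, have the
usual long exact sequences in each variable, and fit into an exact sequence
\begin{multline*}
0\to\Hom(S_1,S_2)\to\Hom(E_1,E_2)\to\Hom(V_1,H^0(E_2)/V_2)\to\Ext^1(S_1,S_2)\\
\to\Ext^1(E_1,E_2)\to\Hom(V_1,H^1(E_2))\to\Ext^2(S_1,S_2)\to0.
\end{multline*}
The Zariski tangent space to $G(\alpha)$ at $S$ is $\Ext^1(S,S)$, and every
component of $G(\alpha)$ has dimension at least $\beta$.

Since $\Ext^2$ vanishes for sheaves on a curve, the end of the sequence gives
\begin{equation}\label{eq:ext2}
\Ext^2(S_1,S_2)\cong H^1(N_1^*\ox E_2).
\end{equation}
In particular this group is zero when $S_1$ is injective. Put
$C_{ij}=-\sum_q(-1)^q\dim\Ext^q(S_i,S_j)$. By Riemann-Roch,
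\begin{equation}\label{eq:C}
C_{12}=(k_1-n_1)\chi(E_2)+n_2d_1-k_1k_2,\qquad C_{11}=\beta(n_1,d_1,k_1)-1.
\end{equation}
Thus $\dim\Ext^1(S,S)=\beta+\dim\Ext^2(S,S)$ for $S\in G(\alpha)$, and
$G(\alpha)$ is smooth of dimension $\beta$ wherever $\Ext^2(S,S)=0$.

\subsection{Brill-Noether loci}
The curve $X$ is a \emph{Petri curve} if the multiplication map
$H^0(L)\ox H^0(K\ox L^*)\to H^0(K)$ is injective for all line bundles $L$. The
general curve has this property. On a Petri curve the variety $G^{k-1}_d$ of
systems of type $(1,d,k)$ is non-empty if and only if $\beta(1,d,k)\ge0$, is
smooth of that dimension, and is irreducible if $\beta(1,d,k)>0$
\cite[Chapter V]{ACGH}. This is the case $n=1$ of Theorem \ref{main2}.

For $g\ge2$ the moduli space $M(n,d)$ of stable bundles is non-empty and
irreducible. The locus $B(n,d,k)\subseteq M(n,d)$ is determinantal, so that,
for $d<n(g-1)+k$, each of its components has dimension at least $\beta$ (see
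for instance \cite[section 1]{N}).

\section{Subsystems of a general coherent system}

\begin{lemma}\label{lem:key}
Let $S$ be a very general point of an irreducible component $Z$ of
$G(\alpha)$. Let \eqref{eq:seq} be the sequence defined by any subsheaf of
$E$, and suppose that either
\begin{itemize}
\item[(a)] $\Ext^2(S_2,S)=\Ext^2(S_1,S_1)=0$, or
\item[(b)] $\Ext^2(S,S_1)=\Ext^2(S_2,S_2)=0$.
\end{itemize}
Then $C_{12}\le0$.
\end{lemma}

\begin{proof}
Take a smooth variety $T$, \'etale over $Z_{\rm red}$, with a universal family
$(E_t,V_t)$. The triples $(t,E_1,V_1)$ with $E_1\subseteq E_t$ and
$V_1\subseteq V_t\cap H^0(E_1)$ are the points of countably many $T$-schemes
of finite type, each closed in the product of a relative Quot scheme and a
Grassmann bundle. Cut these into smooth locally closed pieces. By generic
smoothness, a very general $t$ is a regular value of the projections of all
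the pieces to $T$.

Hence, for $S=(E_t,V_t)$, the first order deformation $\xi\in\Ext^1(S,S)$
given by any tangent vector to $T$ contains a first order deformation of
$S_1$. This means that the image of $\xi$ in $\Ext^1(S_1,S)$ comes from
$\Ext^1(S_1,S_1)$, so $\xi$ is killed by the natural map
\[
\rho:\Ext^1(S,S)\longrightarrow\Ext^1(S_1,S_2).
\]
Therefore $\dim\Ker\rho\ge\dim Z\ge\beta$.

Now factor the maps $\Ext^q(S,S)\to\Ext^q(S_1,S_2)$ through $\Ext^q(S_1,S)$ in
case (a), and through $\Ext^q(S,S_2)$ in case (b). By the long exact
sequences, both factors are surjective for $q=1$ and bijective for $q=2$. The
two $\Ext^2$ terms therefore cancel in the computation of $\dim\Ker\rho$,
which gives
\[
\beta\le\dim\Ker\rho=\beta-C_{12}-\dim\Hom(S_1,S_2).\qedhere
\]
\end{proof}

\section{Injective systems and full systems}

Every coherent system is canonically an extension of two systems of opposite
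kinds (cf.\ \cite[section 4]{BGMMN2}).

\begin{definition}
The \emph{core} of $S$ is the system $S_1=(E_1,V_1)$, where $V_1\subseteq V$
is spanned by the fibres of $N\subseteq V\ox\cO$ and $E_1$ is the subbundle
generically generated by $V_1$. A non-zero system is \emph{full} if it equals
its core.
\end{definition}

For the core we have $n_1=k_1-\rk N$, while $V$ generates a subsheaf of rank
$k-\rk N$. So $(V/V_1)\ox\cO\to E/E_1$ has rank $k-k_1$ and is injective. Thus
the core fits into a sequence \eqref{eq:seq} in which \emph{$S_2$ is
injective}. If $S$ is not injective, its core is full.

A full system has $k>n$ and $d\ge0$. Its quotient $S_2$ by any subbundle
$E_1\ne E$ is again full, because $V\to V_2$ carries $N$ into $N_2$.

\subsection{Injective systems}
The first lemma is a standard use of elementary transformations.

\begin{lemma}\label{lem:family}
Any two injective systems of the same type belong to a family of injective
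systems parametrised by an irreducible variety.
\end{lemma}

\begin{proof}
Choose a line bundle $H$ such that $E\ox H$ is globally generated for both
bundles $E$. General sections of $E\ox H$ extend $V\ox\cO\to E$ to an
injection of $F_0=\cO^k\oplus(H^*)^{\oplus(n-k)}$ into $E$, of colength
$l=d-\deg F_0$. So there is a chain $F_0\subset F_1\subset\dots\subset F_l=E$
with steps of colength $1$. Given $F_j$, the choice of $F_{j+1}$ is that of a
point of $X$ and a line in the fibre of $F_j$ there. Hence such chains are
parametrised by $T_l$, where $T_0$ is a point and $T_{j+1}$ is a
$\PP^{n-1}$-bundle over $X\times T_j$. The systems $(F_l,H^0(\cO^k))$ form the
required family.
\end{proof}

\begin{lemma}[cf.\ {\cite[section 2]{BGMMN1}}]\label{lem:bound}
\textup{(i)} If $S$ is $\alpha$-stable with $n\ge2$ and $d>0$, then
$H^0(E^*)=0$.

\textup{(ii)} If $S$ is injective and $H^0(E^*)=0$, then $kg\le d+n(g-1)$.
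\end{lemma}

\begin{proof}
(i) A non-zero map $E\to\cO$ which kills $V$ gives a quotient of
$\alpha$-slope at most $0$. One which does not kill $V$ splits off $(\cO,\CC)$
as a direct summand. Both contradict stability.

(ii) The space $\Ext^1(E,\cO)$ has dimension $d+n(g-1)$ and surjects onto
$\Ext^1(V\ox\cO,\cO)$.
\end{proof}

\subsection{Full systems}

\begin{lemma}[cf.\ {\cite[Lemma 4.2]{BP}}]\label{lem:petri}
Let $X$ be a Petri curve and $S$ a full system with $n=1$ or $k=n+1$. Then
$\Ext^2(S,S)=0$ and $\beta(n,d,k)=\beta(1,d,k)\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:ext2}, $\Ext^2(S,S)$ is dual to $H^0(N\ox E^*\ox K)$. If $n=1$,
put $(L,U)=(E,V)$. Otherwise $N$ is a line bundle and we put
$(L,U)=(N^*,V^*)$; here $U\subseteq H^0(L)$ because the fibres of $N$ span
$V$. In the first case $N$, and in the second $E^*$, is contained in
$\Ker(U\ox\cO\to L)$. So in both cases
\[
H^0(N\ox E^*\ox K)\subseteq\Ker\bigl(U\ox H^0(K\ox L^*)\to H^0(K)\bigr)=0.
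\]
Moreover $\deg L\le d$, so the injectivity of the last map gives
$g\ge k\,h^1(L)\ge k(k-d+g-1)$, that is $\beta(1,d,k)\ge0$. Finally $\beta$ is
unchanged when $n$ is replaced by $k-n$.
\end{proof}

The lemma covers every full system with $k\le3$, and this is what makes that
range special. For such systems the inequality reads
\begin{equation}\label{eq:deg}
2d\ge g+2\quad(k=2),\qquad 3d\ge2g+6\quad(k=3).
\end{equation}

\section{Moduli for large $\alpha$}

In this section $n\ge2$.

\subsection{The case $k<n$}
We need only the following construction from \cite{BG}.

\begin{lemma}\label{lem:k<n}
Let $0<k<n$ and let $F$ be a stable bundle of rank $n-k$ and degree $d>0$. Let
$0\to V\ox\cO\to E\to F\to0$ be an extension given by $k$ linearly independent
classes in $H^1(F^*)$. Then $S=(E,V)$ is $\alpha$-stable for all $\alpha$
slightly less than $a=d/(n-k)$.
\end{lemma}

\begin{proof}
We have $\mu_a(S)=a$. For a subbundle $0\ne E_1\ne E$, the sheaf
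$E_1/(V_1\ox\cO)$ is an extension of a subsheaf $F_1\subseteq F$ by a subsheaf
$A\subseteq(V/V_1)\ox\cO$. Hence
\[
d_1\le\deg F_1\le a\rk F_1\le a(n_1-k_1),
\]
that is $\mu_a(S_1)\le a$. When this inequality is strict,
$\mu_\alpha(S_1)<\mu_\alpha(S)$ holds for $\alpha$ near $a$. It does so
uniformly, since $d_1$ is an integer and $(n_1,k_1)$ takes finitely many
values.

Equality forces $A=0$ and $F_1=0$ or $F$. If $F_1=F$, the induced extension of
$F$ by $(V/V_1)\ox\cO$ splits; then $V_1=V$ by independence, and $E_1=E$, which
is excluded. If $F_1=0$, then $\mu_\alpha(S_1)=\alpha<\mu_\alpha(S)$ for
$\alpha<a$.
\end{proof}

Since $h^1(F^*)=d+(n-k)(g-1)$, such extensions exist for every admissible type
with $k<n$ when $g\ge2$.

\subsection{The case $k=n$}
For $k=n$ or $n+1$, fix any $\alpha>\max\{0,d(n-1)\}$ and write
$G_L=G(\alpha)$, $\tilde G_L=\tilde G(\alpha)$.

\begin{lemma}[cf.\ {\cite[Theorem 3.1]{BBN}}]\label{lem:large}
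If $k=n$, every $\alpha$-semistable system is injective. If $k=n+1$, then
$G_L$ consists exactly of the full systems.
\end{lemma}

\begin{proof}
In either case, every full system $S'$ of rank less than $n$ satisfies
\[
\mu_\alpha(S')\ge\alpha\,\frac n{n-1}>\frac{d+\alpha(n+1)}n\ge\mu_\alpha(S).
\]
So the core of a semistable system $S$ is $0$ or $S$; it is $0$ if $k=n$ and
$S$ if $k=n+1$. The same inequality, applied to the quotients of a full system
with $k=n+1$, shows that it is stable.
\end{proof}

\begin{theorem}\label{thm:n}
Let $k=n\ge2$. Then $\tilde G_L$ is a point if $d=0$, irreducible of dimension
$n$ if $d=n$, irreducible if $d>n$, and empty otherwise. The space $G_L$ is
non-empty exactly when $d>n$, and is then smooth of dimension $dn-n^2+1$.
\end{theorem}

\begin{proof}
Semistable systems are injective. So $G_L$ is smooth of dimension
$\beta=dn-n^2+1$ at each of its points by \eqref{eq:ext2}, and $\tilde G_L$ is
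irreducible or empty by Lemma \ref{lem:family}.

Let $S$ be injective and semistable, so that $V\ox\cO\subseteq E$ has colength
$d\ge0$. If $d=0$, then $S=(\cO,\CC)^{\oplus n}$, which is strictly
semistable. If $d>0$, some non-zero section in $V$ has a zero. It spans a line
subbundle of positive degree, and semistability gives $d\ge n$. If $d=n$, this
subsystem is $S_p=(\cO(p),\CC\cdot1)$ for some $p\in X$ and has the same
$\alpha$-slope as $S$, so $S$ is not stable. The quotient is again injective
and semistable. Repeating the argument, we find that $S$ is S-equivalent to
$S_{p_1}\oplus\dots\oplus S_{p_n}$. The $S_p$ are pairwise non-isomorphic, so
these sums give a surjection $X^n\to\tilde G_L$ with finite fibres.

For $d>n$ we use the example of \cite[Theorem 5.6]{BGMN}. Choose distinct
points $p_1,\dots,p_d$ and vectors $v_1,\dots,v_d\in V=\CC^n$, any $n$ of them
independent. Let $E$ be the sheaf of sections of $V\ox\cO$ which are allowed a
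simple pole at each $p_i$ in the direction $v_i$. Every subbundle
$0\ne E_1\ne E$ has $d_1\le d<\alpha$ and $k_1\le n_1$. If $k_1<n_1$, then
$\mu_\alpha(S_1)<\alpha$. If $k_1=n_1$, then $d_1=\#\{i:v_i\in V_1\}\le n_1$
and $\mu_\alpha(S_1)\le1+\alpha$. Since $\mu_\alpha(S)>1+\alpha$, the system
is stable.
\end{proof}

\subsection{The case $k=n+1$}
A base point free series $(L,U)\in G^n_d$ has a \emph{dual span} $(E,U^*)$,
defined by
\[
0\to L^*\to U^*\ox\cO\to E\to0.
\]
This is a full generated system of type $(n,d,n+1)$. Every such system is the
dual span of $(N^*,V^*)$. The construction works in families, so it defines a
morphism $D$ from the base point free open subset of $G^n_d$ onto the
generated locus in $G_L$.

\begin{theorem}\label{thm:n+1}
Let $X$ be a Petri curve and $k=n+1$. Then $G_L$ is non-empty exactly when
$\beta=g-(n+1)(n-d+g)\ge0$. It is smooth of dimension $\beta$, and the image
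of $D$ is dense. In particular $G_L$ is irreducible if $\beta>0$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:large} and \ref{lem:petri} give smoothness, the dimension and
the necessity of $\beta\ge0$. If $\beta\ge0$, take a point of $G^n_d$, remove
its base points and form the dual span. Enlarging the resulting bundle to one
of degree $d$ gives a full system, so $G_L\ne\emptyset$.

Suppose that a very general point $S$ of some component is not generated at
$p$. Then there is a sequence \eqref{eq:seq} with $S_2=(\cO_p,0)$ and $S_1$
full of type $(n,d-1,n+1)$. Condition (a) of Lemma \ref{lem:key} holds by
\eqref{eq:ext2} and Lemma \ref{lem:petri}. But \eqref{eq:C} gives $C_{12}=1$,
a contradiction.
\end{proof}

\section{Coherent systems with $k\le3$}

From now on $g\ge2$, $n\ge2$ and $1\le k\le3$, and $X$ is a Petri curve if
$k>1$. When $k=1$ every system is injective, and Lemma \ref{lem:petri} is
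never needed.

\subsection{The general point of a component}

\begin{proposition}\label{prop:general}
For any $\alpha>0$, a very general point $S$ of any component of $G(\alpha)$
is injective if $k\le n$ and full if $k>n$.
\end{proposition}

\begin{proof}
Otherwise the core $S_1$ is neither $0$ nor $S$. By Lemma \ref{lem:petri},
$\Ext^2(S_1,S_1)=0$ and $C_{11}\ge-1$. The quotient $S_2$ is injective, so
condition (a) of Lemma \ref{lem:key} holds. Since $k_1>n_1$ and $k_2\le n_2$,
we have $k_1/n_1-k_2/n_2\ge1/n_1$. The $\alpha$-stability of $S$ then forces
$\mu_2>\mu_1$. Now \eqref{eq:C} can be written
\[
C_{1j}/n_j=(k_1-n_1)(\mu_j+1-g)+d_1-k_1k_j/n_j\qquad(j=1,2).
\]
Subtracting, we obtain
\begin{equation}\label{eq:identity}
\frac{C_{12}}{n_2}=\frac{C_{11}}{n_1}+(k_1-n_1)(\mu_2-\mu_1)
+k_1\Bigl(\frac{k_1}{n_1}-\frac{k_2}{n_2}\Bigr).
\end{equation}
The right hand side exceeds $(k_1-1)/n_1>0$, contradicting Lemma
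\ref{lem:key}.
\end{proof}

\subsection{Stability of the underlying bundle}

\begin{proposition}\label{prop:stable}
Let $(n,d,k)$ be admissible.
\begin{itemize}
\item[(i)] If $k\le n$, there is an injective system of this type with $E$
stable.
\item[(ii)] If $(n,k)=(2,3)$, then $E$ is semistable at a very general point
of each component of $G_L$, and stable unless $(g,d)=(2,4)$.
\end{itemize}
\end{proposition}

\begin{proof}
We use \eqref{eq:C} in the form
\begin{equation}\label{eq:C2}
C_{12}=(n_1-k_1)n_2(g-1)+n_1n_2(\mu_1-\mu_2)+k_1(d_2-k_2).
\end{equation}

(i) All degrees $d>n$ are admissible, and tensoring $E$ by $\cO(p)$ preserves
injectivity and stability. So we may assume $d\le2n$. By Lemma \ref{lem:k<n}
or Theorem \ref{thm:n}, some $G(\alpha)$ has a component whose very general
point $S$ is injective. Suppose that $E$ is not stable. Then there is a
sequence \eqref{eq:seq} of non-zero systems with $E_2$ a stable bundle and
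$\mu_2\le d/n\le\mu_1$. By $\alpha$-stability, $k_1/n_1<k/n<k_2/n_2$; in
particular $k_1<n_1$. Since $\Ext^2(S,S_1)=0$, we shall contradict Lemma
\ref{lem:key}(b) if we show that $\Ext^2(S_2,S_2)=0$ and $C_{12}>0$.

Suppose first that $S_2$ is injective, so that $\Ext^2(S_2,S_2)=0$. By Lemma
\ref{lem:bound}, $H^0(E_2^*)\subseteq H^0(E^*)=0$ and hence
$d_2-k_2\ge-(n_2-k_2)(g-1)$. As $k_1<n_1$ and $k_2\le n_2$, \eqref{eq:C2}
gives
\[
C_{12}\ge(g-1)\bigl((n_1-k_1)n_2-n_1(n_2-k_2)\bigr)=(g-1)(n_1k_2-n_2k_1)>0.
\]

Otherwise the core of $S_2$ is non-zero. By \eqref{eq:deg} it has either two
sections, rank $1$ and degree at least $2$, or three sections, rank at most
$2$ and degree at least $4$. Its bundle therefore has slope at least $2$. As
$E_2$ is stable of slope at most $2$, the core is the whole of $S_2$. Thus
$\Ext^2(S_2,S_2)=0$ by Lemma \ref{lem:petri}. Also $d_2\ge k_2$, so $C_{12}>0$
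by \eqref{eq:C2}.

(ii) By Theorem \ref{thm:n+1}, $S$ is the dual span of a general series
$(L,U)$. If $d\ge g+2$, then $G^2_d$ is irreducible and every line bundle of
degree $d$ occurs in it, so $H^1(L)=0$.

Let $E_1\subset E$ be a line subbundle with $d_1\ge d_2$. The quotient $S_2$
is full, so $k_2=2$ or $3$ and $\Ext^2(S_2,S_2)=0$. The group
$\Ext^2(S,S_1)=H^1(L\ox E_1)$ also vanishes, by \eqref{eq:deg}. Indeed, if
$k_2=3$, then $\deg(L\ox E_1)\ge3d_2>2g-2$; if $k_2=2$, then $d\ge2d_2\ge g+2$
and $E_1$ has a section. So $C_{12}\le0$ by Lemma \ref{lem:key}(b).

For $k_2=3$, \eqref{eq:C2} gives $C_{12}=g-1+d_1-d_2>0$, which is impossible.
For $k_2=2$ it gives $C_{12}=d_1-2$. Then $g+2\le2d_2\le2d_1\le4$, so $g=2$
and $d_1=d_2=2$.
\end{proof}

\subsection{The moduli spaces}

\begin{theorem}\label{thm:3}
The space $G(\alpha)$ is non-empty exactly when $(n,d,k)$ is admissible and
$(n-k)\alpha<d$. It is then generically smooth of dimension $\beta$, smooth if
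$k=1$, and irreducible if $\beta>0$. Its birational type is independent of
$\alpha$.
\end{theorem}

\begin{proof}
Suppose $G(\alpha)\ne\emptyset$. By Proposition \ref{prop:general},
\eqref{eq:ext2} and Lemma \ref{lem:petri}, $\Ext^2(S,S)$ vanishes at a very
general point of every component, and everywhere if $k=1$. This gives the
dimension and the smoothness statements.

If $k\le n$, the injective systems are dense, so $G(\alpha)$ is irreducible by
Lemma \ref{lem:family}. Let $S$ be one of them. If $k<n$, the saturation of
$V\ox\cO$ defines a proper subsystem of $\alpha$-slope at least $\alpha$.
Hence $(n-k)\alpha<d$, and the type is admissible by Lemma \ref{lem:bound}. If
$k=n$, then $d>n$ by the second paragraph of the proof of Theorem
\ref{thm:n}, which holds for any $\alpha>0$. If $(n,k)=(2,3)$, the full
systems are dense in $G(\alpha)$ and form an open subset of $G_L$. Theorem
\ref{thm:n+1} then gives $\beta=3d-2g-6\ge0$, and irreducibility if $\beta>0$.
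For admissible types with $k\ge n$, the inequality $(n-k)\alpha<d$ is
automatic.

Conversely, let the type be admissible and $(n-k)\alpha<d$. The difference
$\mu_\alpha(S_1)-\mu_\alpha(S)$ is an affine function of $\alpha$. So $S$ is
$\alpha$-stable as soon as $E$ is semistable and $S$ is $\alpha'$-stable for
some $\alpha'\ge\alpha$. For $(n,k)=(2,3)$ this holds at a very general point
of each component of $G_L$, by Proposition \ref{prop:stable}(ii). For
$k\le n$, Lemma \ref{lem:k<n} or Theorem \ref{thm:n} supplies an injective
system which is $\alpha'$-stable for some $\alpha'\ge\alpha$, and Proposition
\ref{prop:stable}(i) supplies one with $E$ stable. Both properties are open,
so by Lemma \ref{lem:family} some system has both.

This argument applies to any two allowed values of $\alpha$ at once. The
corresponding moduli spaces therefore have a common dense open subset.
\end{proof}

\section{Applications to Brill-Noether loci}

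We keep the hypotheses of the previous section, and give $B(n,d,k)$ its
reduced structure.

\begin{theorem}\label{thm:bn}
Let $d<n(g-1)+k$. Then $B(n,d,k)$ is non-empty exactly when $(n,d,k)$ is
admissible and $(g,n,d,k)\ne(2,2,4,3)$. In that case:
\begin{itemize}
\item[(i)] $B(n,d,k)$ has dimension $\beta$, is irreducible if $\beta>0$, and
is birational to each non-empty $G(\alpha)$;
\item[(ii)] if $k<n$, it is birational to a fibration over $M(n-k,d)$ with
fibre $\Gr(k,d+(n-k)(g-1))$;
\item[(iii)] if also $\gcd(n-k,d)=1$, it is birational to the product of
$M(n-k,d)$ with this Grassmannian.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\alpha\le1/(nk)$. If $E$ is stable, then $(E,V)$ is $\alpha$-stable,
since $\mu_\alpha(S_1)\le\mu_1+1/(nn_1)\le d/n$ for every subbundle
$0\ne E_1\ne E$. So the open set $G^s\subseteq G(\alpha)$ on which $E$ is
stable maps onto $B(n,d,k)$, with fibres $\Gr(k,H^0(E))$. By Theorem
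\ref{thm:3}, admissibility is necessary for $B(n,d,k)$ to be non-empty. If
$(g,n,d,k)=(2,2,4,3)$, Riemann-Roch gives a non-zero map $E\to K$ between
bundles of slope $2$, so $E$ cannot be stable. In the other admissible cases
$G^s$ is non-empty and dense, by Proposition \ref{prop:stable} and Theorem
\ref{thm:3}.

Every component of $B(n,d,k)$ has dimension at least $\beta=\dim G^s$. So the
general fibre of $G^s\to B(n,d,k)$ is a Grassmannian of dimension $0$, that is
a point. This proves (i).

For $k<n$, the isomorphism classes of the systems in Lemma \ref{lem:k<n} form
a fibration over $M(n-k,d)$ with fibre $\Gr(k,H^1(F^*))$. For $\alpha$ slightly
less than $d/(n-k)$, it maps bijectively onto the open subset of $G(\alpha)$
where $V\ox\cO$ is a subbundle with stable quotient. This proves (ii). If
$\gcd(n-k,d)=1$, there is a Poincar\'e bundle on $X\times M(n-k,d)$. The
fibration is then the Grassmann bundle of a vector bundle, which gives (iii).
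\end{proof}

\begin{remark}
For $k=1$ and small $\alpha$, the smooth variety $G(\alpha)$ coincides with
$\tilde G(\alpha)$, and all its bundles are semistable. By (i) it therefore
desingularises the closure of $B(n,d,1)$ in the moduli space of semistable
bundles, as stated in \cite[Theorem 11.7]{BGMN}.
\end{remark}

\begin{remark}\label{rem:exceptions}
In the 2002 preprint of \cite{BGMN}, Lemma 11.9 and Theorem 11.11 are stated
without excluding $(g,n,d,k)=(2,2,4,3)$ or $\beta=0$. Both exceptions are
genuine, and both appear in \cite{BP}. In the first the locus is empty, as we
have seen. In the second it is in bijection with the finite set $G^2_d$, which
has five points when $g=d=6$.
\end{remark}

\end{document}
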